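\documentclass[twocolumn,aps,pra,floatfix]{revtex4-1}

\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{bbold}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage[colorlinks=true,linkcolor=black]{hyperref}

\newtheorem*{mydef}{Definition}
\newtheorem{mythe}{Theorem}
\newtheorem{mylem}{Lemma}
\newcommand{\Tr}{\mathrm{Tr}}

\begin{document}

\title{Complete characterization of optimal state pairs for non-Markovian
quantum dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The pairs of initial states which maximize the backflow of information to an
open quantum system, measured by the trace distance, are known to be
orthogonal. We determine, in every finite dimension, exactly which sets occur
as the set of optimal pairs of a quantum process: they are the nonempty,
closed and exchange-symmetric sets of orthogonal pairs. We also show that the
backflow can be confined to any symmetric open set of such pairs. This proves
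a conjecture of Wi{\ss}mann \textit{et al.}\ on mixed optimal pairs, and it
yields memory effects which no pair containing a pure state can detect.
Finally, we prove that among the symmetric, contractive and sufficiently
regular measures of distinguishability, orthogonal pairs suffice for all
processes precisely for the convex functions of the logarithm of the trace
distance. For the Jensen-Shannon divergence they do not suffice even for
unital qubit dynamics, contrary to earlier numerical indications.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A quantum system coupled to an environment loses information about its initial
preparation \cite{BREUERBOOK}. Under a dynamical semigroup
\cite{Gorini,Lindblad} this loss is monotonic, whereas a structured
environment may return part of the information at a later time. Such memory
effects have been defined and quantified in several ways, which are reviewed
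in Refs.~\cite{RHPreview,Colloquium}.

We are concerned here with the measure of Breuer, Laine and Piilo
\cite{Measure,MeasurePaper}. Let $\mathcal{H}$ be a Hilbert space of finite
dimension $N\geq2$. By a \textit{process} we mean a continuously
differentiable family $\Phi=\{\Phi_t\mid 0\leq t\leq T\}$ of completely
positive and trace preserving (CPT) maps which starts at the identity. We
write $V$ for the real space of traceless Hermitian operators on
$\mathcal{H}$, with scalar product $\langle X,Y\rangle=\Tr XY$ and with the
norm $\|X\|=\frac12\Tr|X|$. The trace distance of two states is then
$\mathcal{D}(\rho_1,\rho_2)=\|\rho_1-\rho_2\|$. The \textit{backflow} of
information for a pair with difference $X=\rho_1-\rho_2$ is
\begin{equation}\label{eq:backflow}
 B_\Phi(X)=\int_0^T dt\,\max\Bigl\{0,\frac{d}{dt}\|\Phi_t(X)\|\Bigr\},
\end{equation}
and the degree of non-Markovianity is
\begin{equation}\label{eq:measure}
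 \mathcal{N}(\Phi)=\max_{\rho_1,\rho_2}B_\Phi(\rho_1-\rho_2).
\end{equation}
If $\mathcal{N}(\Phi)>0$, the process is called non-Markovian and the
maximizers are called \textit{optimal pairs}.

Wi{\ss}mann, Karlsson, Laine, Piilo and Breuer \cite{Optimal} proved that
optimal pairs are orthogonal. They also gave a numerical three-level example
in which a pair with one mixed state outperforms the pure pairs, and they
conjectured that for $N\geq4$ both optimal states can be mixed. Their argument
later led to a local representation of the measure \cite{Local}, and it was
extended to Helstrom matrices with optimized prior probabilities
\cite{Helstrom}. These results leave open whether optimal pairs obey any
further restrictions.

A second question arises when the trace distance is replaced by an entropic
quantity \cite{Megier,Smirne}. Settimo, Breuer and Vacchini \cite{Settimo}
pointed out that the optimal pairs for the Jensen-Shannon divergence had not
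been characterized, and reported numerical evidence that they are pure and
orthogonal for unital qubit dynamics. It is known that a large class of
contractive quantities take their largest \textit{value} exactly on orthogonal
pairs \cite{Classical}, but this does not determine the pairs with the largest
\textit{revivals}.

The present paper addresses both questions. In Sec.~\ref{sec:sets} we show
that, up to a multiple of the initial trace distance, the backflow can be any
smooth function with the required homogeneity. From this we obtain our central
result, a necessary and sufficient condition for a set to be the set of
optimal pairs of a process. In Sec.~\ref{sec:purity} we determine the sets on
which the backflow can be nonzero, and prove a strong form of the conjecture
of Ref.~\cite{Optimal}. In Sec.~\ref{sec:other} we identify the
distinguishability measures to which the restriction to orthogonal pairs
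extends, and construct a unital counterexample for the Jensen-Shannon
divergence. Section~\ref{sec:conclusion} summarizes the results and their
limitations.

\section{Characterizing sets of optimal pairs}\label{sec:sets}

\subsection{Necessary conditions}\label{sec:necessary}

The map $(\rho_1,\rho_2)\mapsto\rho_1-\rho_2$ is a homeomorphism from the set
of orthogonal pairs onto the unit sphere
\begin{equation}
 \Sigma=\{X\in V\mid\|X\|=1\}.
\end{equation}
Its inverse assigns to $X$ its positive and its negative part. We identify the
two sets, so that exchanging the states corresponds to $X\mapsto-X$. Since
$B_\Phi(\lambda X)=|\lambda|B_\Phi(X)$, the optimal pairs form a symmetric
subset of $\Sigma$. This is the result of Ref.~\cite{Optimal}. One more
restriction follows from continuity.

\begin{mylem}\label{lem:cont}
Let $A_t$ be a continuously differentiable family of linear maps of $V$ on a
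compact interval. Then $\int dt\max\{0,\frac{d}{dt}\|A_tX\|\}$ is continuous
in $X$.
\end{mylem}

\begin{proof}
Let $X_k\to X$. The functions $f_k(t)=\|A_tX_k\|$ and $f(t)=\|A_tX\|$ have a
common Lipschitz constant, and at almost every interior point $t$ all of them
are differentiable. Fix such a $t$. If $G$ is a linear functional of norm at
most one with $G(A_tX)=f(t)$, then $f(s)-G(A_sX)$ is minimal at $s=t$, so that
$\dot f(t)=G(\dot A_tX)$. Choose such a functional $G_k$ for each $X_k$. Every
limit point $G$ of the $G_k$ satisfies $G(A_tX)=f(t)$. Hence
$\dot f_k(t)=G_k(\dot A_tX_k)\to\dot f(t)$, and the claim follows by dominated
convergence.
\end{proof}

Thus the maximum in Eq.~\eqref{eq:measure} is attained, and the set of optimal
pairs is closed. To see that there are no other restrictions, we need a method
for building processes with a given backflow.

\subsection{Processes from paths of linear maps}\label{sec:paths}

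We denote the identity of $V$ by $I$, and use for linear maps $A$ of $V$ the
operator norm induced by $\|\cdot\|$. Every such map defines a unital and
trace preserving map
\begin{equation}\label{eq:Lambda}
 \Lambda_A(\rho)=\frac{\Tr\rho}{N}\mathbb{1}
 +A\Bigl(\rho-\frac{\Tr\rho}{N}\mathbb{1}\Bigr),
\end{equation}
which is invertible if $A$ is. The completely depolarizing map $\Lambda_0$ has
a positive definite Choi matrix \cite{Choi}. Hence there is an
$\epsilon_*\in(0,1]$ such that $\Lambda_A$ is CPT whenever
$\|A\|\leq\epsilon_*$. Once the state space has been contracted sufficiently,
$A$ may therefore move in any direction. An initial contraction is used in a
similar way in Ref.~\cite{Settimo}.

\begin{mydef}
An arc is a smooth family $A_\tau$, $0\leq\tau\leq1$, of invertible maps of
$V$, and its size is $\max_\tau\|\dot A_\tau\|$. A chain is a finite
concatenation of arcs, and its size is the sum of their sizes. An excursion is
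a chain which begins and ends at positive multiples of $I$. Its cost is its
size plus the largest norm of a map on it.
\end{mydef}

The backflow of a chain is defined as in Eq.~\eqref{eq:backflow}. It is
additive under concatenation and does not depend on the parametrization. We
call a chain \textit{descending} if $\|A_\tau X\|$ is nonincreasing for every
$X$, and we call the reversed chain \textit{ascending}. A descending chain has
no backflow, while an ascending chain from $A$ to $A'$ has the backflow
$\|A'X\|-\|AX\|$. Every arc can be made descending by damping it:
\begin{equation}\label{eq:damping}
 r\geq\max_\tau\|\dot A_\tau A_\tau^{-1}\|
 \;\Longrightarrow\; e^{-r\tau}A_\tau\text{ is descending}.
\end{equation}
Indeed, $\frac{d}{d\tau}\|A_\tau X\|\leq\|\dot A_\tau X\|\leq r\|A_\tau X\|$
almost everywhere.

We call a process \textit{regular} if it is unital and if, for $t<T$, it is
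infinitely differentiable and invertible. For $t<T$ such a process obeys a
time-local master equation with the smooth generator $\dot\Phi_t\Phi_t^{-1}$.

\begin{mylem}\label{lem:assembly}
Consider a sequence of excursions with summable costs and with backflows
$b_k$. There are a regular process $\Phi$ and a constant $c\geq0$ such that
\begin{equation}
 B_\Phi(X)=c\|X\|+\sum_kb_k(X).
\end{equation}
One can take $c=0$ if all costs are at most $\epsilon_*$ and each excursion
begins at a multiple of $I$ not exceeding the one at which its predecessor
ends.
\end{mylem}

\begin{proof}
Replacing each excursion by $m$ copies of itself, scaled by $1/m$, changes
neither the total cost nor the total backflow. We may thus assume that all
costs are at most $\epsilon_*$. Join $I$ to the first excursion, and each
excursion to the next, by a straight arc of multiples of $I$. These arcs have
summable sizes, and each contributes a nonnegative multiple of $\|X\|$ to the
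backflow. Under the additional hypothesis they are all descending. We obtain
an infinite succession of arcs with summable sizes $\ell_k$, along which
$\Lambda_A$ is CPT and $A$ tends to zero.

Let $t_k=\sum_{i\geq k}(\ell_i+2^{-i})$, and choose durations $T_k$
proportional to $\sqrt{t_k}-\sqrt{t_{k+1}}$ with $\sum_kT_k=T$. Then
$\ell_k/T_k\to0$. Traverse the $k$th arc in the time $T_k$, using a fixed
smooth increasing reparametrization of $[0,1]$ all of whose derivatives vanish
at both ends. The resulting family $A_t$ is smooth and invertible for $t<T$,
and both $A_t$ and $\dot A_t$ tend to zero as $t\to T$. With $A_T=0$, the maps
$\Phi_t=\Lambda_{A_t}$ form the required process.
\end{proof}

\subsection{Prescribing the backflow}\label{sec:prescribe}

Our construction uses three published results.

(a) Every even $C^\infty$ function on the unit sphere of a Euclidean space has
the form $X\mapsto\int du\,\psi(u)|\langle u,X\rangle|$ with an even
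$C^\infty$ function $\psi$, where $du$ is the uniform measure on the sphere.
This is the surjectivity of the cosine transform \cite{Schneider,Goodey}.

(b) For every $m$ there is a H\"older continuous curve $[0,1]\to[0,1]^m$ which
carries Lebesgue measure to Lebesgue measure, namely the $m$-dimensional Peano
curve \cite{Milne}.

(c) A Haar distributed rotation can be written as a product of plane rotations
with independent angles. Each angle is either uniform on $[0,2\pi]$ or has a
density proportional to a power $\sin^k\theta$ on $[0,\pi]$. This is due to
Hurwitz; see Sec.~3 of Ref.~\cite{Diaconis}.

In (c) an interval of angles of length $h$ has probability at least
$\mathrm{const}\cdot h^{k+1}$, so the inverse distribution functions are
H\"older continuous. Composing them with (b) gives a H\"older continuous curve
in the rotation group of $(V,\langle\cdot,\cdot\rangle)$ which carries
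Lebesgue measure to Haar measure. We run through this curve forward and
backward at double speed and multiply it by the inverse of its starting point.
The result is a curve
\begin{equation}\label{eq:curve}
 R:[0,1]\to SO(V),\qquad R(0)=R(1)=I,
\end{equation}
with the same two properties. Let $\alpha\in(0,1]$ be its H\"older exponent.

\begin{mythe}\label{the:universal}
Let $g:V\to\mathbb{R}$ be infinitely differentiable away from the origin, with
$g(\lambda X)=|\lambda|g(X)$ for all real $\lambda$. Then there are a regular
process $\Phi$ and a constant $c$ such that
\begin{equation}\label{eq:universal}
 B_\Phi(X)=c\|X\|+g(X)\quad\text{for all }X\in V.
\end{equation}
\end{mythe}

The idea is to write $g$ as a difference of two integrals along the curve $R$.
The difference between two successive dyadic Riemann sums is then the exact
backflow of a short zigzag path, and these contributions telescope.

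\begin{proof}
\textit{Step 1: Integral representation.} Choose orthonormal vectors
$|0\rangle,|1\rangle$ and define
\begin{equation}\label{eq:Z}
 Z=|0\rangle\langle0|-|1\rangle\langle1|,\qquad
 PX=\tfrac12\langle Z,X\rangle Z.
\end{equation}
Then $P^2=P$ and $\|PX\|=\frac12|\langle Z,X\rangle|\leq\|X\|$. The vector
$u(s)=R(s)^{-1}Z/\sqrt2$ is uniformly distributed on the Euclidean unit sphere
of $V$, and $\|PR(s)X\|=|\langle u(s),X\rangle|/\sqrt2$. By (a) there is a
smooth $\psi$ with
\begin{equation}
 g(X)=\int_0^1ds\,\psi(u(s))\,\|PR(s)X\|.
\end{equation}
Write $\psi(u(s))=C-w_-(s)$ with a constant $C>\max|\psi|$. The function $w_-$
is strictly positive and H\"older continuous with exponent $\alpha$. The
integrals $\int ds\|PR(s)X\|$ and $\int ds\|R(s)X\|$ are both rotation
invariant norms of $X$, and hence proportional. With a suitable constant
$w_+>0$ and $\Gamma_\pm=w_\pm R$ we therefore have
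\begin{equation}\label{eq:rep}
 g(X)=\int_0^1ds\,\|\Gamma_+(s)X\|-\int_0^1ds\,\|P\Gamma_-(s)X\|.
\end{equation}
Note that $\Gamma_\pm(0)=\Gamma_\pm(1)$ are positive multiples of $I$.

\textit{Step 2: Short monotonic chains.} For any $s,s'$ we can write
\begin{equation}\label{eq:log}
 \Gamma_\pm(s')=e^L\Gamma_\pm(s),\qquad\|L\|\leq C_1|s-s'|^\alpha,
\end{equation}
with a fixed constant $C_1$. To see this, take for $L$ the sum of
$\ln[w_\pm(s')/w_\pm(s)]\,I$ and an antisymmetric logarithm of
$R(s')R(s)^{-1}$ with rotation angles $|\theta|\leq\pi$, and use
$|\theta|\leq\frac\pi2|e^{i\theta}-1|$.

We approximate $P$ by the invertible maps
\begin{equation}
 S_\delta=\delta I+(1-\delta)P,\qquad0<\delta\leq1.
\end{equation}
They satisfy $S_\delta S_{\delta'}=S_{\delta\delta'}$, $\|S_\delta\|\leq1$ and
$\|S_\delta^{-1}\|\leq2/\delta$. In particular, lowering $\delta$ in
$S_\delta A$ gives a descending arc for any invertible $A$. For $j\geq0$ we
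set
\begin{equation}
 \delta_j=2^{-j\alpha/2},\quad r_j=2C_1\delta_j,\quad
 a_j^\pm=\exp\Bigl(\mp\sum_{i\geq j}r_i\Bigr),
\end{equation}
so that $a_{j+1}^\pm=e^{\pm r_j}a_j^\pm$ and $a_j^\pm\to1$. Define
\begin{equation}
 M_j^+(s)=a_j^+\Gamma_+(s),\qquad M_j^-(s)=a_j^-S_{\delta_j}\Gamma_-(s).
\end{equation}

Let $|s-s'|\leq2^{-j}$. Then $\|L\|\leq C_1\delta_j^2$, so both $L$ and
$S_{\delta_j}LS_{\delta_j}^{-1}$ have norm at most $r_j$. By
\eqref{eq:damping}, applied to the reversed arc,
\begin{equation}
 a_j^+e^{r_j\tau}e^{\tau L}\Gamma_+(s)
\end{equation}
is an ascending arc from $M_j^+(s)$ to $M_{j+1}^+(s')$. Likewise, the arc
\begin{equation}
 a_j^-e^{-r_j\tau}S_{\delta_j}e^{\tau L}\Gamma_-(s),
\end{equation}
followed by a linear decrease of $\delta$ from $\delta_j$ to $\delta_{j+1}$,
is a descending chain from $M_j^-(s)$ to $M_{j+1}^-(s')$. Both chains have
size $O(\delta_j)$, uniformly in $s$ and $s'$.

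\textit{Step 3: Zigzag paths.} Fix $j$ and a sign. For
$k=0,\dots,2^{j+1}-1$ in succession, use the chains of step 2 and their
reversals to move along
\begin{equation}\label{eq:zigzag}
 M_j^\pm\Bigl(\frac{\lfloor k/2\rfloor}{2^j}\Bigr)\to
 M_{j+1}^\pm\Bigl(\frac{k}{2^{j+1}}\Bigr)\to
 M_j^\pm\Bigl(\frac{\lceil k/2\rceil}{2^j}\Bigr),
\end{equation}
and multiply all maps by $2^{-j-1}$. Since $M_j^\pm(1)=M_j^\pm(0)$, this is a
closed chain. Its size is $O(\delta_j)$ and its maps have norm $O(2^{-j})$.
For the upper sign the first move in \eqref{eq:zigzag} is ascending and the
second is descending; for the lower sign it is the other way round. In terms
of the Riemann sums
\begin{equation}
 \nu_j^\pm(X)=2^{-j}\sum_{i=0}^{2^j-1}\|M_j^\pm(i2^{-j})X\|,
\end{equation}
the backflow of the closed chain is therefore exactly
\begin{equation}\label{eq:telescope}
 b_j^\pm=\pm\bigl(\nu_{j+1}^\pm-\nu_j^\pm\bigr).
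\end{equation}
Here we used that, with $0$ and $1$ identified, each point of the coarse grid
occurs in two ascending moves and each point of the fine grid in one.

For the upper sign the closed chain is an excursion. For the lower sign it
begins and ends at $\beta S_{\delta_j}$ with a positive number
$\beta=O(2^{-j})$. We precede it by the straight descending arc from $\beta I$
to $\beta S_{\delta_j}$, and we append the arc
$\beta\delta_j^{2\tau}S_{\delta_j^{1-\tau}}$, which ends at
$\beta\delta_j^2I$. The latter is descending by \eqref{eq:damping}, because
the logarithmic derivative of $S_{\delta_j^{1-\tau}}$ is
$\ln(1/\delta_j)(I-P)$ and $\|I-P\|\leq2$. The two arcs add no backflow and
have size $O((j+1)2^{-j})$.

\textit{Step 4: Summation.} The costs of all these excursions are summable. We
order them by increasing $j$ and apply lemma~\ref{lem:assembly}. By
Eq.~\eqref{eq:telescope},
\begin{equation}
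 \sum_{j=0}^\infty(b_j^++b_j^-)
 =\lim_{j\to\infty}(\nu_j^+-\nu_j^-)-\nu_0^++\nu_0^-.
\end{equation}
Since $M_j^+\to\Gamma_+$ and $M_j^-\to P\Gamma_-$ uniformly, the limit equals
$g$ by Eq.~\eqref{eq:rep}. Finally, $\delta_0=1$, so that $\nu_0^\pm(X)$ are
multiples of $\|X\|$. This proves Eq.~\eqref{eq:universal}.
\end{proof}

\subsection{The possible sets of optimal pairs}\label{sec:main}

The term $c\|X\|$ in Eq.~\eqref{eq:universal} is constant on orthogonal pairs
and does not affect the position of the maxima. We can thus state our central
result.

\begin{mythe}\label{the:main}
A set $K$ of state pairs is the set of optimal pairs of some non-Markovian
process if and only if it is nonempty, closed, invariant under exchange of the
two states, and consists of orthogonal pairs. The process can be chosen to be
regular and to have any given value $\mathcal{N}(\Phi)>0$.
\end{mythe}

\begin{proof}
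Necessity was shown in Sec.~\ref{sec:necessary}. Conversely, regard $K$ as a
subset of $\Sigma$ and project it radially onto the Euclidean unit sphere. The
image is closed, and hence is the zero set of a smooth function $h\geq0$, for
instance a rapidly convergent sum of bump functions supported in its
complement. As $K=-K$, we may symmetrize $h$ and extend it to $V$ with
$h(\lambda X)=|\lambda|h(X)$. Theorem~\ref{the:universal} gives a regular
process $\Phi_t=\Lambda_{A_t}$ with
\begin{equation}\label{eq:dent}
 B_\Phi(X)=c\|X\|-h(X).
\end{equation}
For $0<\kappa\leq1$, a descent from $I$ to $\kappa I$ followed by the path
$\kappa A_t$ multiplies both $c$ and $h$ by $\kappa$. Additional initial
oscillations along $\lambda I$, $0<\lambda\leq1$, increase $c$ by any desired
amount. After a reparametrization of time we may therefore assume that $c$ is
any given positive number. By Eq.~\eqref{eq:dent} every pair satisfies
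$B_\Phi(\rho_1-\rho_2)\leq c$. Equality holds if and only if
$\mathcal{D}(\rho_1,\rho_2)=1$ and $h(\rho_1-\rho_2)=0$, that is, if and only
if the pair belongs to $K$.
\end{proof}

In particular, every orthogonal pair, whatever its ranks and eigenvalues, is
up to exchange the only optimal pair of some process. The optimal pairs can
also form a Cantor set, or fill all of $\Sigma$ except for two small antipodal
holes.

\section{Purity and the detection of memory effects}\label{sec:purity}

For $N\geq4$ there are orthogonal pairs of two mixed states, so
theorem~\ref{the:main} proves the conjecture of Ref.~\cite{Optimal}. One might
still hope that pure states, although not optimal, always reveal the presence
of memory effects. The following result shows that they do not.

\begin{mythe}\label{the:support}
A set $U\subset\Sigma$ equals $\{X\in\Sigma\mid B_\Phi(X)>0\}$ for some
process $\Phi$ if and only if $U$ is open in $\Sigma$ and $U=-U$. The process
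can be chosen to be regular.
\end{mythe}

\begin{proof}
Necessity follows from lemma~\ref{lem:cont}, and for empty $U$ the constant
process suffices. Otherwise fix $X_0\in U$. Let $P_0$ be the orthogonal
projection of $V$ onto the line through $X_0$, and let $Q_0=I-P_0$. Since $U$
is a neighborhood of $\pm X_0$, there is a $\kappa>0$ such that
\begin{equation}\label{eq:cone}
 \|Q_0X\|\geq\kappa\|P_0X\|\quad\text{for all }X\in\Sigma\setminus U.
\end{equation}
Consider the arc
\begin{equation}
 A_\tau=e^{-\tau}Q_0+\frac{\kappa}{3}e^{\tau-2}P_0 .
\end{equation}
Along it $\|A_\tau X_0\|$ increases strictly. For $X\in\Sigma\setminus U$ and
$Y=A_\tau X$, Eq.~\eqref{eq:cone} gives $\|Q_0Y\|\geq3\|P_0Y\|$ and thus
$\|Y\|\geq2\|P_0Y\|$. From $\dot Y=-Y+2P_0Y$ we obtain, almost everywhere,
\begin{equation}
 \frac{d}{d\tau}\|Y\|\leq-\|Y\|+2\|P_0Y\|\leq0.
\end{equation}
The straight lines joining $A_0$ and $A_1$ to $I$ consist of invertible maps.
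By \eqref{eq:damping} there are descending arcs from a positive multiple of
$I$ to $A_0$, and from $A_1$ to a positive multiple of $I$. Adding them, we
get an excursion whose backflow is positive at $X_0$ and vanishes on
$\Sigma\setminus U$.

By lemma~\ref{lem:cont} this backflow is positive on an open set. As $X_0$
varies these open sets cover $U$, and a sequence of them already does so. We
rescale the corresponding excursions one after the other, such that the $k$th
has cost at most $2^{-k}\epsilon_*$ and begins below the end of its
predecessor. Lemma~\ref{lem:assembly} with $c=0$ completes the proof.
\end{proof}

To apply the theorem, let $k_1,k_2\geq1$ with $k_1+k_2\leq N$. Let $U$ consist
of those $X\in\Sigma$ for which $X$ or $-X$ has at least $k_1$ positive and at
least $k_2$ negative eigenvalues. This set is nonempty, open and symmetric.
For any two states, orthogonal or not, $\rho_1-\rho_2$ has at most
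$\mathrm{rank}\,\rho_1$ positive and at most $\mathrm{rank}\,\rho_2$ negative
eigenvalues. We thus obtain a non-Markovian process in which a pair can show
backflow only if, up to exchange,
\begin{equation}
 \mathrm{rank}\,\rho_1\geq k_1,\qquad\mathrm{rank}\,\rho_2\geq k_2.
\end{equation}

Hence, for $N\geq3$ there are non-Markovian processes under which the trace
distance of any two pure initial states is monotonic. For $N\geq4$ the same
can hold as soon as one of the two states is pure, and in general it may be
necessary that both states have rank at least $\lfloor N/2\rfloor$. A
maximization over pure pairs therefore does not approximate
$\mathcal{N}(\Phi)$ within any factor that is uniform over processes.

\section{Orthogonality for other distinguishability measures}\label{sec:other}

\subsection{The special role of the trace distance}

We now ask how far the restriction to orthogonal pairs extends beyond the
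trace distance.

\begin{mydef}
A distinguishability measure is a continuous function
$d(\rho_1,\rho_2)=d(\rho_2,\rho_1)\geq0$ of two states on $\mathcal{H}$ which
vanishes for $\rho_1=\rho_2$, does not increase under CPT maps, and is locally
Lipschitz continuous on the pairs of distinct states of full rank.
\end{mydef}

Examples are the trace distance, the Bures and Hellinger distances, the
Jensen-Shannon divergence
\begin{equation}
 J(\rho_1,\rho_2)=H\Bigl(\frac{\rho_1+\rho_2}{2}\Bigr)
 -\frac{H(\rho_1)+H(\rho_2)}{2},
\end{equation}
where $H(\rho)=-\Tr\rho\ln\rho$, and its square root. We define the backflow
of a pair with respect to $d$ as the positive variation of
$d_t=d(\Phi_t(\rho_1),\Phi_t(\rho_2))$. This is the supremum of
$\sum_i\max\{0,d_{t_{i+1}}-d_{t_i}\}$ over all partitions of $[0,T]$, and it
agrees with the usual integral when $d_t$ is absolutely continuous. Its
supremum over all pairs is denoted by $\mathcal{N}^d(\Phi)$, and its supremum
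over orthogonal pairs by $\mathcal{N}^d_\perp(\Phi)$.

\begin{mythe}\label{the:rigidity}
A distinguishability measure satisfies
$\mathcal{N}^d(\Phi)=\mathcal{N}^d_\perp(\Phi)$ for all processes $\Phi$ if
and only if $d=F(\mathcal{D})$ with a continuous nondecreasing function $F$
for which $F(e^x)$ is convex on $x\leq0$.
\end{mythe}

The proof of necessity tilts two orthogonal states towards each other. Fuchs
\cite{Fuchs} found that nonorthogonal inputs of this kind can increase the
Holevo information of particular channels. We show that a similar gain occurs
whenever $d$ is not invariant under joint translations of its arguments.

\begin{proof}
Suppose first that $d$ has the stated form. Following Ref.~\cite{Optimal}, we
replace a pair with trace distance $\lambda>0$ by the orthogonal pair with
difference $(\rho_1-\rho_2)/\lambda$. This divides the trace distance by
$\lambda$ at all times. Convexity gives
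$F(q/\lambda)-F(p/\lambda)\geq F(q)-F(p)$ for $0\leq p\leq q\leq\lambda$, so
the backflow does not decrease.

Now assume that $\mathcal{N}^d=\mathcal{N}^d_\perp$ for all processes.

\textit{Step 1: A process with two revivals.} Let $(\omega+v,\omega-v)$ be a
pair of distinct states of full rank at which $d$ is differentiable. Denote
the value of $d$ there by $d_0$ and its partial gradients by $G_1,G_2\in V$.
We claim that $Y=G_1+G_2$ vanishes. Suppose it does not, and put
\begin{equation}
 a=\langle G_1-G_2,v\rangle,\qquad b=\langle Y,Y\rangle>0.
\end{equation}
For every state $\xi$ and $0\leq s\leq1$ the map
\begin{equation}\label{eq:mixing}
 \rho\mapsto(1-s)\rho+s(\Tr\rho)\,\xi
\end{equation}
is CPT. Take $\xi=\omega+\kappa Y$ with a small $\kappa>0$. Differentiating
the contraction inequality at $s=0$ gives $\kappa b-a\leq0$, so that $a>0$.

With $Z$ from Eq.~\eqref{eq:Z} and
$W=|0\rangle\langle1|+|1\rangle\langle0|$ we define
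\begin{equation}
 \Psi_\pm(\rho)=(\Tr\rho)\,\omega\pm\Tr(Z\rho)\,v+\eta\,\Tr(W\rho)\,Y.
\end{equation}
At $\eta=0$ the Choi matrices are block diagonal, with positive definite
blocks taken from $\omega+v$, $\omega-v$ and $\omega$. Hence $\Psi_\pm$ are
CPT for small $\eta\geq0$. Consider the process which moves along straight
lines from the identity to $\Lambda_0$, then to $\Psi_+$, back to $\Lambda_0$,
and finally to $\Psi_-$, coming smoothly to rest at each corner. On each line
$d$ is monotonic, since moving towards $\Lambda_0$ amounts to applying
\eqref{eq:mixing} with $\xi=\mathbb{1}/N$. The backflow is therefore
\begin{equation}
 B_\eta=\sum_\pm d\bigl(\Psi_\pm(\rho_1),\Psi_\pm(\rho_2)\bigr).
\end{equation}

Let $z_i=\Tr Z\rho_i$ and $x_i=\Tr W\rho_i$, where by symmetry we may assume
$z_1\geq z_2$. Set $\epsilon_1=1-z_1$, $\epsilon_2=1+z_2$ and
$\epsilon=\epsilon_1+\epsilon_2$. Then $x_i^2\leq1-z_i^2\leq2\epsilon_i$.
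Exchanging the arguments of $d$ in the second term, we find
\begin{align}
 B_\eta={}&d(\omega+v-\epsilon_1v+\eta x_1Y,\;
 \omega-v+\epsilon_2v+\eta x_2Y)\nonumber\\
 +{}&d(\omega+v-\epsilon_2v+\eta x_2Y,\;
 \omega-v+\epsilon_1v+\eta x_1Y).\nonumber
\end{align}
Consequently, as $\epsilon\to0$ and uniformly for small $\eta$,
\begin{equation}\label{eq:expansion}
 B_\eta-2d_0=-a\epsilon+b\eta(x_1+x_2)+o(\epsilon+\eta\sqrt\epsilon).
\end{equation}

\textit{Step 2: Orthogonal pairs fall short.} Take the pure states in the span
of $|0\rangle$ and $|1\rangle$ with $x_1=x_2=\sin\theta$ and
$z_1=-z_2=\cos\theta$, where $\theta=b\eta/a$. For this pair
Eq.~\eqref{eq:expansion} gives
\begin{equation}\label{eq:gain}
 B_\eta-2d_0=\frac{b^2\eta^2}{a}+o(\eta^2).
\end{equation}
For an orthogonal pair, on the other hand, $M=\mathbb{1}-\rho_1-\rho_2$ is
positive, with $M_{00}\leq\epsilon_1$ and $M_{11}\leq\epsilon_2$. It follows
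that
\begin{equation}
 |x_1+x_2|\leq2|M_{01}|\leq2\sqrt{\epsilon_1\epsilon_2}\leq\epsilon.
\end{equation}
Choose $\epsilon_0\in(0,2)$ such that for $\epsilon\leq\epsilon_0$ the
remainder in Eq.~\eqref{eq:expansion} is at most
$a\epsilon/4+b\eta\sqrt\epsilon/2$. For $\eta\leq a/(4b)$, all orthogonal
pairs with $\epsilon\leq\epsilon_0$ then satisfy
\begin{equation}\label{eq:loss}
 B_\eta-2d_0\leq-\frac a2\epsilon+\frac b2\eta\sqrt\epsilon
 \leq\frac{b^2\eta^2}{8a}.
\end{equation}

It remains to treat $\epsilon>\epsilon_0$. At $\eta=0$ the backflow depends
only on the interval $[z_2,z_1]$. It does not increase on passing to a
subinterval, because this is achieved by applying \eqref{eq:mixing} to the
output states, with $\xi$ on the segment between them. Enlarging the interval
until $\epsilon=\epsilon_0$, we get $B_0\leq2d_0-3a\epsilon_0/4$. By the
uniform continuity of $d$, all these pairs have $B_\eta<2d_0$ for small
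$\eta$. Together with Eqs.~\eqref{eq:gain} and \eqref{eq:loss} this gives
$\mathcal{N}^d>\mathcal{N}^d_\perp$, a contradiction. Hence $G_1+G_2=0$.

\textit{Step 3: The form of $d$.} By Rademacher's theorem, the locally
Lipschitz function $d(\omega+v,\omega-v)$ is differentiable almost everywhere
on the set where $v\neq0$ and $\omega\pm v>0$. We have shown that its gradient
with respect to $\omega$ vanishes at these points. For fixed $v$ the
admissible $\omega$ form a convex set, so the function is independent of
$\omega$. Mixing arbitrary states with a small amount of $\mathbb{1}/N$ and
using continuity, we conclude that $d$ depends only on $X=\rho_1-\rho_2$.

Let $X\neq0$ and $\|X'\|\leq\|X\|\leq1$. Choose states with
$\xi_1-\xi_2=X'/\|X\|$, and let $E$ project onto the support of the positive
part of $X$. The CPT map
$\rho\mapsto\Tr(E\rho)\xi_1+\Tr[(\mathbb{1}-E)\rho]\xi_2$ sends $X$ to $X'$.
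Contractivity therefore implies $d=F(\mathcal{D})$ with a nondecreasing
function $F$, which is continuous because $d$ is.

Finally, consider the process $\Lambda_{\mu I}$ in which $\mu$ falls from $1$
to $p$ and then rises to $q$, where $0<p<q\leq1$. A pair with trace distance
$\lambda$ has the backflow $F(\lambda q)-F(\lambda p)$, which by assumption is
at most $F(q)-F(p)$. The choice $\lambda=p/q$ yields
$2F(p)\leq F(q)+F(p^2/q)$. Thus $F(e^x)$ is midpoint convex and, being
continuous, convex.
\end{proof}

The Jensen-Shannon divergence, its square root, and the Bures and Hellinger
distances are not functions of $\mathcal{D}$. Each of them takes different
values on the commuting pairs with eigenvalues
$(1,0),(\frac12,\frac12)$ and $(\frac34,\frac14),(\frac14,\frac34)$, although
both pairs have $\mathcal{D}=\frac12$. For all four measures, and in every
dimension $N\geq2$, there is thus a process with only two revivals for which
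no orthogonal pair is optimal.

\subsection{Unital qubit dynamics}

The maps $\Psi_\pm$ are in general not unital, so theorem~\ref{the:rigidity}
does not decide the case examined numerically in Ref.~\cite{Settimo}.
Orthogonality fails there as well. The mechanism is different: it relies on
the infinite slope of the entropy at pure states.

\begin{mythe}\label{the:JS}
There is a unital qubit process with
$\mathcal{N}^J(\Phi)>\mathcal{N}^J_\perp(\Phi)$.
\end{mythe}

\begin{proof}
A unital map acts on Bloch vectors by a real matrix $A$. With
$\varphi(r)=\int_0^rds\,\mathrm{artanh}\,s$ one has
\begin{equation}
 J=\tfrac12\varphi(|\mathbf{r}_1|)+\tfrac12\varphi(|\mathbf{r}_2|)
 -\varphi\bigl(\tfrac12|\mathbf{r}_1+\mathbf{r}_2|\bigr)\leq\ln2.
\end{equation}
An orthogonal initial pair has Bloch vectors $\pm\mathbf{n}$ with
$|\mathbf{n}|=1$, and gives $J=\varphi(|A\mathbf{n}|)$.

We use three loops. In the loops $L_x$ and $L_z$ we take
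$A=\lambda\,\mathbf{e}\mathbf{e}^T$ with $\mathbf{e}=\mathbf{e}_x$ and
$\mathbf{e}=\mathbf{e}_z$, respectively, and let $\lambda$ go from $1$ to
$1-\epsilon$ and back. In the loop $L_0$ we take
\begin{equation}
 A=\tfrac12\cos\theta\;\mathbf{e}_+\mathbf{e}_+^T
 +\tfrac12\sin\theta\;\mathbf{e}_-\mathbf{e}_-^T,
\end{equation}
where $\mathbf{e}_\pm=(\mathbf{e}_z\pm\mathbf{e}_x)/\sqrt2$, and let $\theta$
go from $0$ to $\pi/2$ and back. All these maps are mixtures of complete
dephasings and $\Lambda_0$, and hence CPT.

The pair $\pm\mathbf{n}$ gains $f(|n_x|)$ in $L_x$, $f(|n_z|)$ in $L_z$, and
$y(\mathbf{n})$ in $L_0$, where
\begin{align}
 f(s)&=\varphi(s)-\varphi((1-\epsilon)s),\\
 y(\mathbf{n})&=\bigl|\varphi(\tfrac12|\mathbf{n}\cdot\mathbf{e}_+|)
 -\varphi(\tfrac12|\mathbf{n}\cdot\mathbf{e}_-|)\bigr|.
\end{align}
For an integer $q\geq2$ we fix $\epsilon$ by the condition $f(1)=1/q$. Since
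$\varphi'(r)\to\infty$ as $r\to1$, we have $q\epsilon\to0$ as $q\to\infty$.
The function $f$ is increasing, and therefore
\begin{equation}\label{eq:fbound}
 qf(s)\leq\min\{1,\,q\epsilon\,\mathrm{artanh}\,s\}.
\end{equation}

We compare the total gains from $q$ loops $L_x$, $q$ loops $L_z$ and one loop
$L_0$. Consider first the nonorthogonal pair $\mathbf{e}_x,\mathbf{e}_z$. In
$L_x$ and $L_z$ it has $J=\frac12\varphi(\lambda)-\varphi(\lambda/2)$. In
$L_0$ it has $J=\gamma-\varphi(\cos\theta/\sqrt8)$, where
$\gamma=\varphi(1/\sqrt8)>0$. Its total gain is thus at least
\begin{equation}\label{eq:pairgain}
 1-2qf(\tfrac12)+\gamma\;\longrightarrow\;1+\gamma\qquad(q\to\infty).
\end{equation}

The continuous function $y$ vanishes at $\pm\mathbf{e}_x$ and
$\pm\mathbf{e}_z$. Choose $s_0\in(1/\sqrt2,1)$ such that
$y(\mathbf{n})\leq\gamma/2$ whenever $|n_x|\geq s_0$ or $|n_z|\geq s_0$. At
most one of these two inequalities can hold. If neither holds we use
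$y\leq\ln2<1$. In both cases Eq.~\eqref{eq:fbound} bounds the total gain of
the orthogonal pair by
\begin{equation}
 1+\frac\gamma2+2q\epsilon\,\mathrm{artanh}\,s_0
 \;\longrightarrow\;1+\frac\gamma2.
\end{equation}
We can hence fix $q$ such that the pair $\mathbf{e}_x,\mathbf{e}_z$ gains at
least $\gamma/4$ more than every orthogonal pair.

The process now consists of three blocks, containing $mq$ loops $L_x$, $mq$
loops $L_z$ and $m$ loops $L_0$. Each block is reached along two straight
lines through $A=0$, and the motion comes smoothly to rest at all corners. The
three connections add between $0$ and $3\ln2$ to the backflow of any pair. The
claim follows on choosing $m>12\ln2/\gamma$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

We have determined all sets of optimal pairs for the trace distance measure of
non-Markovianity in finite dimensions. Apart from being nonempty, closed and
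symmetric, they are constrained only by the orthogonality found in
Ref.~\cite{Optimal}. Likewise, the orthogonal pairs which show any backflow at
all can form an arbitrary symmetric open set. No orthogonal pair can therefore
be discarded in advance, other than by exchange symmetry, and for $N\geq3$ a
test with pure initial states alone cannot exclude information backflow by
observing their trace distances.

The restriction to orthogonal pairs is itself characteristic of the trace
distance. Within the class of measures considered here it is valid exactly for
the convex functions of $\ln\mathcal{D}$. For the Jensen-Shannon divergence it
yields in general only a lower bound, even for unital qubit processes.

Our processes are designed for the purpose of the proofs. Those of theorems
\ref{the:universal}--\ref{the:support} consist of infinitely many arcs and end
in complete depolarization. Stronger restrictions on optimal pairs may
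therefore hold for analytic dynamics or for particular microscopic models. We
have also not treated infinite-dimensional systems, or asymmetric quantities
such as the skew divergences of Ref.~\cite{Smirne} with unequal weights.

\end{document}
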